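\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{cor}[thm]{{\sc Corollary}}
\numberwithin{equation}{section}

\newcommand\pa{\partial}
\newcommand\RR{\mathbb{R}}
\newcommand\ep{\epsilon}
\newcommand\diag{\operatorname{diag}}
\newcommand\Real{\operatorname{Re}}
\newcommand\Imag{\operatorname{Im}}
\newcommand\sA{\mathsf{A}}
\newcommand\sB{\mathsf{B}}
\newcommand\sC{\mathsf{C}}
\newcommand\sD{\mathsf{D}}
\newcommand\sS{\mathsf{S}}

\title[Trapped geodesics and Dirichlet eigenfunctions]
{Trapped geodesics and lower bounds for normal derivatives of Dirichlet eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be an $L^2$-normalized Dirichlet eigenfunction of a smooth domain in a
Riemannian manifold $N$, with eigenvalue $\lambda$ and normal derivative $\psi$.
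Hassell and Tao showed that $\|\psi\|_2^2\geq c\lambda$ if $N$ has no trapped
geodesics. We prove the converse for every compact $N$ with strictly convex boundary,
in every dimension. If a geodesic is trapped, then some fixed smooth domain in $N$ has
a sequence of eigenfunctions with $\|\psi\|_2^2=o(\lambda)$, and their whole mass
concentrates on trapped geodesics. Nothing is assumed about the dynamics on or near
the trapped set. The proof uses finitely many small obstacles to turn long geodesics
into infinitely many stable billiard trajectories, and Hadamard's formula to pass from
quasimodes to eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a smooth compact connected Riemannian manifold of dimension $n\geq2$ with
boundary $Y$, and let $H$ be its positive Dirichlet Laplacian. Write $\lambda_j$ for
the eigenvalues of $H$, $u_j$ for a real orthonormal basis of eigenfunctions, and
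$\psi_j$ for the normal derivative of $u_j$ on $Y$. Ozawa \cite{Oz} asked whether
\begin{equation}
c\lambda_j\leq\|\psi_j\|_{L^2(Y)}^2\leq C\lambda_j
\label{bounds}\end{equation}
with positive constants independent of $j$. Hassell and Tao \cite{HT} proved that the
upper bound always holds. They proved the lower bound whenever $M$ is a domain in the
interior of a compact manifold $N$ in which no geodesic is {\it trapped}, that is,
stays in $N$ for all time. (For us a domain is always compact and connected, with
$C^\infty$ boundary.) They also found several rotationally symmetric manifolds with
trapped geodesics on which the lower bound fails. The question studied here is whether
their hypothesis is necessary.

For the wave equation it has long been known that trapping obstructs observation from
the boundary \cite{Ra69,BLR,BG}, and trapping always causes a logarithmic loss in
resolvent estimates \cite{BBR}. These results rest on wave packets. A wave packet is a
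superposition of many eigenfunctions, whose normal derivatives may cancel without any
one of them being small. Two examples show that the difference is real.

\

{\it Example 1 --- the hyperbolic cylinder.} Let $M=[-a,a]\times S^1$ with metric
$dy^2+\cosh^2y\,d\phi^2$. The circle $y=0$ is trapped, and $\|\psi_j\|_2^2$ is
comparable to $\lambda_j/\log\lambda_j$ along a subsequence \cite{CP},
\cite[Example 6]{HT}. The boundary plays a part in this. By symmetry, it sends each
ray spiralling away from the circle back along a ray spiralling towards it.

\

{\it Example 2 --- a pair of pants.} Let $M$ be a hyperbolic pair of pants with
geodesic boundary. Infinitely many closed geodesics lie in its interior. By odd
reflection $u_j$ extends to an eigenfunction on the double of $M$. Galkowski and
Zelditch \cite{GZ}, building on \cite{DJ}, proved that normalized eigenfunctions of a
closed negatively curved surface satisfy
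$\|u\|_{L^2(Y)}+\lambda^{-1/2}\|\pa_\nu u\|_{L^2(Y)}\geq c$ on any smooth curve $Y$.
Hence \eqref{bounds} holds on $M$, in spite of the trapping.

\

So there is no converse for an individual $M$. But the hypothesis of Hassell and Tao
concerns the ambient manifold $N$, and their conclusion holds for all its domains. In
this form the converse is true.

\begin{thm}\label{main}
Let $N$ be a smooth compact connected Riemannian manifold of dimension $n\geq2$ with
nonempty strictly convex boundary. The lower bound in \eqref{bounds} holds on every
domain in the interior of $N$ if and only if $N$ has no trapped geodesic.

More precisely, if a geodesic is trapped, then every compact subset of the interior of
$N$ is contained in a domain $M$, diffeomorphic to $N$ with finitely many open balls
removed, on which
\begin{equation}
\liminf_{j\to\infty}\ \lambda_j^{-1}\|\psi_j\|_{L^2(Y)}^2=0
\label{fails}\end{equation}
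for every choice of eigenbasis.
\end{thm}

\begin{cor}\label{scar}
Let $M$ be as in \eqref{fails}. Along a subsequence, the mass of $u_j$ outside any
neighbourhood of the union of the geodesics trapped in $M$ tends to zero.
\end{cor}

The `if' part of the Theorem is the result of \cite{HT}; we prove the rest. The
trapped set is arbitrary. It is not assumed to be stable, or hyperbolic, or to contain
a closed geodesic.

The idea is to put mirrors at the two ends of a very long geodesic, curved so that the
resulting periodic trajectory is stable. In Section~\ref{Hadamard} we show that such a
trajectory produces an eigenfunction for which $\|\psi\|_2^2/\lambda$ is about the
number of reflections per unit length. The main difficulty is to do this for
infinitely many geodesics with one smooth boundary, since their ends accumulate and
there need be no smooth hypersurface perpendicular to all of them. We select the
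geodesics in Section~\ref{Long}. In Sections~\ref{Rings}--\ref{Failure} we send their
ends around rings of mirrors, which pull them apart and align them at the cost of
comparatively few reflections. Section~\ref{Further} contains further examples.

Several ingredients are borrowed. The use of Hadamard's formula to obtain
eigenfunctions from quasimodes is due to Hassell \cite{Ha}; our version is close to
those of Gomes and Hassell \cite{GH} and Li and Zworski \cite{LZ}. The quasimodes are
the classical ones of \cite{BB,Ra77}. That refocusing an unstable manifold creates
stable orbits is familiar from the work of Newhouse \cite{Nh}, and periodic orbits
tangent to an obstacle were exploited, for another purpose, by Turaev and Rom-Kedar
\cite{TR}.

\section{Hadamard-type estimates}\label{Hadamard}
Put $m=n-1$, and let $M$ be a domain in the interior of $N$. By a {\it trajectory} we
mean a billiard trajectory of finite length $T$ which is nowhere tangent to the
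boundary. Its points of reflection are its {\it vertices}, and $R$ is their number.

Suppose that a trajectory $\gamma$ starts and ends perpendicular to $Y$, at distinct
points $x^-$, $x^+$ which are not vertices. Nearby trajectories define a symplectic
map of $T^*Y$ taking $(x^-,0)$ to $(x^+,0)$. In canonical coordinates, write its
derivative as
\begin{equation}
(y,\eta)\mapsto(\sA y+\sB\eta,\ \sC y+\sD\eta).
\label{transfer}\end{equation}
We call $\gamma$ {\it stable} if, for suitable coordinates on $Y$ at $x^-$ and $x^+$,
$$
\sA=\sD=\diag(\cos\alpha_a),\qquad\sB=-\sC=\diag(\sin\alpha_a),
$$
where $\pi,\alpha_1,\dots,\alpha_m$ are rationally independent. Let $M_t$ be the set
of points within distance $t$ of $M$. We recall the construction of quasimodes on
$\gamma$, because we need to know how they depend on $t$.

\begin{lem}\label{beam}
Let $\gamma$ be stable, and fix $\kappa>0$ and a neighbourhood of $\gamma$. There is
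$t_0>0$ such that for all large integers $l$ and $0\leq t\leq t_0$ there is an
$L^2$-normalized $v_{l,t}\in H^2\cap H^1_0(M_t)$, supported in that neighbourhood, with
$$
\|(\Delta+k_l(t)^2)v_{l,t}\|_2\leq l^{-\kappa}.
$$
Here $k_l(t)$ is smooth in $t$ and comparable to $l$, and $|k_l'|\leq3(R+1)k_l/T$.
\end{lem}

\begin{proof}
Since $\sC$ is invertible, $\gamma$ continues smoothly to a trajectory $\gamma_t$ of
$M_t$ which is perpendicular to the boundary at both ends. By the first variation
formula, its length satisfies $0\leq T'(t)\leq2(R+1)$.

Near each side of $\gamma_t$ we take a function $e^{ik\Phi}$, where
$\Phi=\phi_0+k^{-1}\phi_1+\cdots$ is a finite sum. The equation
$(\Delta+k^2)e^{ik\Phi}=0$ becomes
$$
\langle d\phi_0,d\phi_0\rangle=1,\qquad
2\langle d\phi_0,d\phi_s\rangle=i\Delta\phi_{s-1}
-\sum_{0<a<s}\langle d\phi_a,d\phi_{s-a}\rangle .
$$
Prescribe the Taylor series of the $\phi_s$ on the boundary at the initial point, with
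$\phi_0=\frac i2Qy\cdot y+O(|y|^3)$ and $Q>0$. The Gaussian beam construction
\cite{BB,Ra77} solves these equations to any finite order along $\gamma_t$, in such a
way that consecutive phases agree on the boundary to that order, and $\Imag\phi_0$ is
comparable to the squared distance from the side. The coefficients are found
successively from ordinary differential equations, so they are smooth in $t$.

We claim that the initial series can be chosen purely imaginary, without constant
terms, so that the real parts of the final series on the boundary are constant. Put
$Z=\sA+i\sB Q$, where the matrices now depend on $t$. The final Hessian of $\phi_0$ is
$(\sC+i\sD Q)Z^{-1}$, and its derivative with respect to $Q$ is
$\dot Q\mapsto iZ^{-\top}\dot QZ^{-1}$. Each later homogeneous term obeys a linear
transport equation, under which an initial value $iP(y)$ gives the final value
$iP(Z^{-1}y)$ plus terms already determined. When $t=0$ and $Q=I$, the final Hessian
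is $iI$, we have $Z=\diag(e^{i\alpha_a})$, and the map
$$
P\mapsto\Real\big(iP(Z^{-1}y)\big)
$$
multiplies each nonconstant monomial $y^\beta$ by $\sin(\beta\cdot\alpha)\neq0$. So for
small $t$ the implicit function theorem determines $Q$, and each of the finitely many
later terms is found by inverting this map. This proves the claim.

Cut off the functions $e^{ik\Phi}$ near their sides, add them with alternating signs,
and call the sum $U$. To high order, $U$ vanishes on the boundary near each vertex, and
it is real on the boundary near the initial point. Near the final point, the real part
of $k\Phi$ on the boundary is, to high order, a constant $kT(t)+c(t,1/k)$ with $c$
smooth. Define $k=k_l(t)$ by setting this constant equal to $\pi l$. Then
$k_l'/k_l=-T'(t)/T(t)+O(1/l)$. Both $(\Delta+k^2)\Imag U$ and the boundary values of
$\Imag U$, with two derivatives, are smaller than any prescribed power of $l$.

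No side of $\gamma_t$ is traversed twice, in either direction, since otherwise an
endpoint would be a vertex or the endpoints would coincide. So the beams and their
conjugates are asymptotically orthogonal, and $\|\Imag U\|_2\geq cl^{-m/4}$. It remains
to subtract an extension of the boundary values of $\Imag U$ and normalize.
\end{proof}

Next we pass to true eigenfunctions. We have to do so without disturbing the other
trajectories that will be used afterwards. Call a closed set $S\subset Y$ {\it thin}
if it lies in the closure of a finite union of exponentially convergent sequences. A
thin set is countable, and its $\ep$-neighbourhood in $Y$ has measure $O(\ep^{1/2})$.

\begin{lem}\label{mode}
Let $\gamma$ be stable and disjoint from a thin set $S$. There are domains
$M'\supset M$, arbitrarily $C^\infty$-close to $M$ and coinciding with $M$ near $S$,
with an arbitrarily large eigenvalue $\lambda$ all of whose normalized eigenfunctions
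satisfy
\begin{equation}
\|\psi\|_2^2<\frac{7(R+1)}T\,\lambda .
\label{small}\end{equation}
\end{lem}

\begin{proof}
Fix a large integer $r$, and put $a=4n+10$, $\kappa=ar+n+2$ and $\tau=l^{-ar-1}$. Choose
$V\in C^\infty(Y)$ with $0\leq V\leq1$ and $\|V\|_{C^r}\leq Cl^{ar}$, equal to $0$
near $S$ and to $1$ outside the $l^{-a}$-neighbourhood of $S$. For $0\leq t\leq\tau$,
move $Y$ outwards by the distance $tV$. The resulting domain $M_t'$ is within $C/l$ of
$M$ in $C^r$, and coincides with $M_t$ near $\gamma$. By Lemma~\ref{beam}, it has an
eigenvalue within $l^{-\kappa}$ of $E(t)=k_l(t)^2$.

The ordered eigenvalues $\lambda_j(t)$ of $M_t'$ are Lipschitz in $t$. By Hadamard's
formula (see \cite[section 2.5]{He}), their one-sided derivatives are the eigenvalues
of the form $-\int\tilde V\psi^2$ on the corresponding eigenspace, where $\tilde V$ is
the normal speed of the boundary. They occur in opposite orders on the left and on the
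right. So at almost every $t$ these forms are scalar, and
$\lambda_j'=-\int\tilde V\psi^2$ for every normalized eigenfunction of $\lambda_j$.
Now $\tilde V\geq0$, and $\tilde V=1$ outside a set of measure $O(l^{-a/2})$. If
$|\lambda_j-E|\leq1$, elliptic regularity gives $|\psi|\leq Cl^{n+2}$, and hence
$$
-\lambda_j'\geq\|\psi\|_2^2-Cl^{2n+4-a/2}\geq\|\psi\|_2^2-1 .
$$

Suppose that, for every $t$, each eigenvalue within distance $1$ of $E(t)$ had an
eigenfunction violating \eqref{small}. Since $|E'|\leq6(R+1)E/T$, for large $l$ we
would have $(E-\lambda_j)'\geq1$ almost everywhere on the set where
$|E-\lambda_j|\leq1$. Each $\lambda_j$ would then be within $l^{-\kappa}$ of $E$ only
for a set of $t$ of measure at most $2l^{-\kappa}$. By domain monotonicity and Weyl's
law for $N$, only $O(l^n)$ indices $j$ are involved. Thus $\tau\leq Cl^{n-\kappa}$,
which is false for large $l$.
\end{proof}

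\begin{lem}\label{limit}
Suppose that $M$ has stable trajectories $\gamma_j$ with $(R_j+1)/T_j\to0$. Suppose
that the limit points of the sets $\gamma_j\cap Y$ lie in a thin set $S$ which meets no
$\gamma_j$. Then \eqref{fails} holds on domains containing $M$ and arbitrarily
$C^\infty$-close to it.
\end{lem}

\begin{proof}
Let $\mathcal U_s$ be the set of domains with an eigenvalue $\lambda>s$ all of whose
normalized eigenfunctions satisfy $\|\psi\|_2^2<\lambda/s$. It is open, by continuity
of spectral projections and elliptic regularity. Lemma~\ref{mode} moves $M$ into
$\mathcal U_1$. The new domain contains $M$ and coincides with it near $S$, so all but
finitely many $\gamma_j$ are still stable trajectories in it. We may therefore apply
Lemma~\ref{mode} again to move into $\mathcal U_2$, and so on. If the successive
changes are small enough, the domains converge in $C^\infty$ to one lying in every
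$\mathcal U_s$.
\end{proof}

The rest of the proof is geometric: we construct a domain to which Lemma~\ref{limit}
applies.

\section{Long geodesics}\label{Long}
A {\it ray} is a short oriented geodesic, considered up to extension. The rays near a
given one form a symplectic manifold of dimension $2m$, on which we use local
coordinates. An {\it obstacle} is a smoothly embedded closed $n$-ball.

Fix a domain $N_1$ in the interior of $N$, and finitely many disjoint obstacles in the
interior of $N_1$. A {\it family} is a sequence of trajectories $\gamma_j$ in the
interior of $N_1$, reflected by the obstacles, with the following two properties.
\begin{itemize}
\item[(i)] $T_j\to\infty$, $R_j=o(T_j)$, and the limit points of the vertices form a
thin set.
\item[(ii)] The ends are {\it free}. That is, there are small convex geodesic balls
$B^\pm\subset N_1$, disjoint from the obstacles, such that $\gamma_j\cap(B^-\cup B^+)$
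consists of just two segments, one at each end of $\gamma_j$. Oriented towards the
endpoints, these define rays $\rho_j^\pm$ which converge to rays $z^\pm$ through the
centres of $B^\pm$. Either the balls are disjoint, or $B^-=B^+$ and $z^-=z^+$.
\end{itemize}
The point of (ii) is that new obstacles placed in $B^\pm$ affect only the ends. Put
$d_j^\pm=|\rho_j^\pm-z^\pm|$. The family is {\it slow} if the balls are disjoint,
$d_j^\pm>0$, and
\begin{equation}
\log(1/d_j^\pm)=o(T_j).
\label{slow}\end{equation}
We shall pass to subsequences without comment.

In this section $N$ has strictly convex boundary and a trapped geodesic. Choose a
collar of $\pa N$, disjoint from the compact set in the Theorem, in which the parallel
hypersurfaces are strictly convex. Let one of them be the boundary of $N_1$. Along a
geodesic in the collar, the distance to $\pa N$ has no local minimum. It follows that
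trapped geodesics avoid the collar, and that a long {\it chord} of $N_1$ (a geodesic
with both ends on $\pa N_1$) meets the collar only in two end segments of bounded
length, which are uniformly transversal to $\pa N_1$. So any sequence of chords with
$T_j\to\infty$ becomes a family, without obstacles and with $B^\pm$ in the collar, once
we pass to a subsequence and shorten the ends slightly.

\begin{lem}\label{surfaces}
If $n=2$ there is a slow family.
\end{lem}

\begin{proof}
We claim that any two points of $\pa N_1$ are joined by arbitrarily long chords. If
$N_1$ is not a disc, its fundamental group is infinite, and we minimize length in each
homotopy class. If it is a disc, apply the curve shortening flow to its boundary. The
curves remain strictly convex, and by Grayson's theorem \cite{Gr} they either shrink to
a point or subconverge to a simple closed geodesic. In the first case they foliate the
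punctured disc, and the first of them to meet the closure of a trapped geodesic would be
touched from inside by a geodesic, which is impossible. In the second case we minimize
length in the annulus between the closed geodesic and $\pa N_1$. This proves the claim.

Now fix distinct points $y^\pm\in\pa N_1$, take points of $\pa N_1$ at distance $1/j$
from them, and join these by a chord of length at least $j$. Then $d_j^\pm\geq c/j$.
\end{proof}

In higher dimensions we start from less. We must allow for the possibility that long
chords leave along almost the same geodesic by which they entered. The degree argument
which deals with this is modelled on Newman's theorem on periodic transformations
\cite{Nm}.

\begin{lem}\label{chords}
There is a family with $d_j^\pm\geq e^{-CT_j}$ for which the limits
$J^\pm=\lim(\rho_j^\pm-z^\pm)/d_j^\pm$ exist, and either $z^-\neq z^+$ or
$J^-\neq J^+$.
\end{lem}

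\begin{proof}
Let $\Sigma$ be the set of rays leaving $N_1$ transversally, and let
$\Gamma\subset\Sigma$ consist of those which stay in $N_1$ for all negative time. This
set is compact, and it has measure zero because the Liouville measure is finite. It is
nonempty. Otherwise chords would have bounded length, and the unit vectors tangent to
chords or to $\pa N_1$ would form an open and closed set, leaving no room for a trapped
geodesic.

Each $\rho\in\Sigma\setminus\Gamma$ is one end of a chord; let $\iota\rho$ be the
other. Then $\iota$ is a smooth involution of $\Sigma\setminus\Gamma$. It has no fixed
points, since a geodesic is not its own reverse. If $\rho$ is close to $z\in\Gamma$,
Gronwall's inequality shows that the length $T$ of its chord satisfies
$|\rho-z|\geq e^{-CT}$.

Suppose that the Lemma fails. Then $\iota\rho\to z$ whenever $\rho\to z\in\Gamma$, so
$\iota$ extends by the identity to a continuous involution of $\Sigma$. Moreover, in
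coordinates centred at a point of $\Gamma$, the angle between $\rho$ and $\iota\rho$
tends to zero as $\rho\to0$. Let $W$ be a small $\iota$-invariant open neighbourhood of
$0$. For $0\leq t\leq1$ the map $\rho+t\,\iota\rho$ vanishes only at $0$ on $\overline W$.
Hence $f(\rho)=\rho+\iota\rho$ has degree one on $W$ over points near $0$. By Sard's
theorem, almost every such point lies outside the null set $f(\Gamma\cap\overline W)$ and
is a regular value of $f$ on $W\setminus\Gamma$. Since $f\circ\iota=f$, it has an even
number of preimages. This is a contradiction.
\end{proof}

\section{Rings of mirrors}\label{Rings}
Our geodesic polygons will lie in a convex ball and be in general position: the
direction changes at each vertex, no two sides overlap, and no vertex lies on another
side. A {\it mirror} at a vertex is a germ of hypersurface which reflects the incoming
side to the outgoing one. Mirrors can be completed to small disjoint obstacles meeting
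the polygon only at the vertices. They then define a symplectic map from rays near the
first side to rays near the last. The next Lemma is a global form of Franks' lemma for
billiards; compare \cite{BDLGT}.

\begin{lem}\label{optics}
If the polygon has at least five vertices, the mirrors can be chosen so that the
derivative of this map is any prescribed linear symplectic isomorphism.
\end{lem}

\begin{proof}
Describe normal Jacobi fields by their values and derivatives $(y,\eta)$. Changing the
second fundamental form of a mirror inserts an arbitrary shear
$K:(y,\eta)\mapsto(y,\eta+\sS y)$ with $\sS$ symmetric. We must therefore show that
$K_5F_4K_4F_3K_3F_2K_2F_1K_1$ can be any symplectic matrix, where the $F_a$ are fixed.
Consecutive vertices are not conjugate, so the upper right block $\sB_a$ of $F_a$ is
invertible.

Up to shears on both sides, a symplectic matrix with invertible upper right block $\sB$
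equals $\left(\begin{smallmatrix}0&\sB\\-\sB^{-\top}&0\end{smallmatrix}\right)$.
Multiplying such matrices, we see that $F_2K_2F_1$ can have upper right block
$\sB_2\sS\sB_1$, and then that $F_3K_3F_2K_2F_1$ can have upper right block
$$
\sB_3\sS'\sB_2\sS\sB_1=\sB_3\,\sS'\,(\sB_2\sS\sB_2^{\top})\,\sB_2^{-\top}\sB_1,
$$
for any invertible symmetric $\sS$, $\sS'$. By a theorem of Frobenius, every real square
matrix is a product of two symmetric ones. So four vertices give all symplectic matrices
with invertible upper right block. Finally, for any symplectic $F$ we can choose $K_5$ so
that $K_5F_4$ and $F$ take $\{y=0\}$ to transversal planes. Then $F_4^{-1}K_5^{-1}F$ has
invertible upper right block.
\end{proof}

{\it Remark.} Suppose that the derivative takes the tangent plane of a Lagrangian manifold
of rays $L$ to that of another, $L'$, and that the first vertex is not a focal point of
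$L$. Then we can arrange that $L$ is taken exactly to $L'$, with the same derivative. This
is the classical construction of an ellipse from its foci (see \cite{PTT}). Pull $L'$ back
through all the mirrors but the first. Near the first vertex, $L$ and this pull-back consist
of the gradient lines of functions $\phi$, $\phi'$ with unit gradient, vanishing at the
vertex. The mirror $\{\phi=\phi'\}$ reflects one to the other. It has the same second
fundamental form as the original mirror, because a shear is determined by the image of one
plane transversal to $\{y=0\}$.

\

We now describe a construction that will be used twice. Take a free end of a family, with
ball $B$, rays $\rho_j$ and limit ray $z$. In a smaller convex ball inside $B$, disjoint
from $z$, choose a closed polygon with five vertices and place mirrors at them. We call this
a {\it ring}. (In the next section one more obstacle will be tangent to one of its sides.)
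Let $e$ be a short piece of a side, disjoint from the obstacles and the other sides.
Identify rays near $e$ with points near $0\in\RR^{2m}$. One circuit of the ring defines a
local homeomorphism $F$ fixing $0$.

Suppose that there is an orbit $\sigma_i=F^i\sigma_0$ near $0$, with $\sigma_0\neq0$, which
converges exponentially to $0$. Together with the ring, the corresponding billiard orbit is a
compact countable union of segments. Choose a point of $\sigma_0$ near $e$ lying on no other
segment. Join $z$ to this point by a polygon in $B$, in general position, which avoids the
obstacles and has at least five vertices. By Lemma~\ref{optics}, small obstacles at these
vertices, which do not obstruct the later part of the orbit, lead the rays near $z$ to rays
near $\sigma_0$. We call this the {\it entrance map}; its derivative can be prescribed
freely. Let $\rho_{j,0}$ be the image of $\rho_j$, and put $\rho_{j,i}=F^i\rho_{j,0}$.

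\begin{lem}\label{exit}
Let $\delta$ be small enough. Suppose that $i_j\to\infty$, $i_j=o(T_j)$, and
\begin{equation}
|\rho_{j,i}-\sigma_i|\leq\delta\,2^{\,i-i_j}+o(1)\quad\text{uniformly for }0\leq i\leq i_j.
\label{shadow}\end{equation}
Suppose that $\rho_{j,i_j}\to w$, where $w$ is neither $0$ nor one of the $\sigma_i$. Then the
trajectories, continued as far as $\rho_{j,i_j}$, satisfy {\rm(i)} and {\rm(ii)} with $w$ in
place of $z$. The new ball can be centred at any point of $w$ near $e$, outside a countable
set determined by $w$.

If the two ends share the ball $B$, the same holds for both at once, with disjoint new balls,
provided that the backward orbits of their limits $w^\pm$ are disjoint.
\end{lem}

\begin{proof}
For small $\delta$, \eqref{shadow} keeps the trajectories clear of the entrance obstacles
once they are in the ring. They gain $O(i_j)$ vertices. By \eqref{shadow},
$|F^{-l}w|\leq\delta2^{-l}$, and the rays $\rho_{j,i}$ with $i<i_j$ accumulate only at $0$,
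the $\sigma_i$, and the $F^{-l}w$ with $l\geq1$. This proves (i). None of these rays equals
$w$, and for small $\delta$ no side of the entrance polygon lies along $w$. So all these
limiting segments, which form a compact set, meet $w$ near $e$ in only countably many points.
Around any other point of $w$ there is a ball which, for large $j$, is met only by the last
side. With two ends we also discard the points lying on the backward orbit of the other
limit.
\end{proof}

\section{A grazing ring}\label{Grazing}
A hyperbolic ring needs about $\log(1/d_j)$ circuits to separate $\rho_j$ from $z$. For the
family of Lemma~\ref{chords} this may be comparable to $T_j$, which is too many. However, a ray
which grazes a convex obstacle at depth $d$ is deflected through an angle of order $\sqrt d$. We
use this to reduce the number of circuits to $O(\sqrt{T_j})$.

\begin{lem}\label{graze}
If $n\geq3$, the family of Lemma~\ref{chords} can be continued to a slow family, after an
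arbitrarily small change in each trajectory, by adding finitely many obstacles in $B^\pm$.
\end{lem}

\begin{proof}
If $z^-\neq z^+$ we treat the ends in turn. Otherwise both enter the same ring.

{\it The ring.} Place a small geodesic ball tangent to one side of the ring, just before $e$.
By Melrose's theorem on glancing hypersurfaces (\cite{Me}; see \cite[section 21.4]{Ho}), there
are local symplectic coordinates on $T^*N$ in which this ball is $\{x_1\leq0\}$ and the unit
cosphere bundle is $\{\xi_1^2=x_1+\xi_2\}$. Rays are labelled by $x_2+\xi_1$, $\xi_2$ and the
$x_a,\xi_a$ with $a\geq3$. A ray meets the ball if $\xi_2\geq0$, and reflection changes the sign
of $\xi_1=\pm\sqrt{\xi_2}$. After rescaling we obtain coordinates $(\theta,\xi,p,q)$ on rays, with
$p,q\in\RR^{m-1}$, in which the symplectic form is a constant multiple of
$d\xi\wedge d\theta+dq\wedge dp$, and passage past the ball is the map
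$$
G(\theta,\xi,p,q)=\big(\theta+\sqrt{\xi_+},\ \xi,\ p,\ q\big),\qquad\xi_+=\max(\xi,0).
$$
Thus $F=G\circ\Psi$, where $\Psi$ is the smooth map defined by the five mirrors.

Fix $b\in\RR^{m-1}$ with $|b|=1/100$; this is where we need $n\geq3$. The linear map
$$
\Psi_0(\theta,\xi,p,q)=\big(100\,\theta-\xi-b\cdot p,\ \ \theta,\ \ p/2,\ \ 2(q+\theta b)\big)
$$
is symplectic. It takes the Lagrangian $L=\{\theta=0,\,q=0\}$ to the tangent plane of the
Lagrangian $L'=\{\xi=\theta^2,\,q=0\}$. We choose the vertex following $e$ not to be a focal
point of $L$. By Lemma~\ref{optics} and the Remark, we may then assume that $\Psi'(0)=\Psi_0$
and $\Psi(L)=L'$ near $0$. We use the norm $\max(|\theta|,|\xi|,|p|,|q|)$, and work so close
to $0$ that $\Psi-\Psi_0$ and $\Psi^{-1}-\Psi_0^{-1}$ have Lipschitz constant at most $1/10$.

{\it The convergent orbit.} We have $\Psi(0,\xi,p,0)=(\theta',\theta'^2,p',0)$, where
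$$
\theta'=-\xi-b\cdot p+O(\xi^2+|p|^2),\qquad p'=p/2+O(\xi^2+|p|^2).
$$
If $\theta'<0$, then $G$ returns this point to $L$. Let $\sigma_0=(0,0,\ep b,0)$ with $\ep>0$
small and fixed. By induction, $\theta'$ is negative at every step, and
$\sigma_i=(0,\xi_i,p_i,0)$ with $0\leq\xi_i\leq|p_i|^2$ and $p_i=2^{-i}(\ep b+O(\ep^2))$. In
particular
\begin{equation}
c\,4^{-i}\leq\xi_i\leq C4^{-i},\qquad i\geq1.
\label{depth}\end{equation}

{\it Escape.} Let $\mathcal C^\pm$ be the cone of vectors $D$ with $\pm D_\theta=|D|$. We choose
the entrance map to take $J^\pm$ into the interior of $\mathcal C^\pm$. This is also possible when
the ends share the ring. If $J^-=-J^+$ it is clear. Otherwise $J^+$ and $J^-$ are independent, and
by Witt's theorem they can be sent to $t\pa_\theta$ and
$-t\pa_\theta+\pa_{p_1}+c_0t^{-1}\pa_\xi$, where $t$ is large and $c_0$ is determined by their
symplectic product.

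Suppose that two points differ by $D\in\mathcal C^+$. Their images under $\Psi$ differ by a vector
whose $\theta$ component is at least $98|D|$, whose $\xi$ component is at least $0.9|D|$, and whose
components other than $\theta$ have size at most $3|D|$. The map $G$ adds $g$ times the $\xi$
component to the $\theta$ component, where $g\geq0$ is a difference quotient of $\sqrt{\xi_+}$. So
the images under $F$ differ by a vector $D'\in\mathcal C^+$, and
\begin{equation}
|D'|\geq(98+0.9\,g)\,|D|.
\label{expand}\end{equation}
Exchanging the two points gives the same for $\mathcal C^-$.

Let $i_j$ be the last index before $|\rho_{j,i}-\sigma_i|$ exceeds $\delta$. Then $i_j\to\infty$,
and \eqref{expand} gives $|\rho_{j,i}-\sigma_i|\leq\delta\,98^{\,i-i_j}$. For $1\leq i\leq i_j/2$
this is at most $\delta\,98^{-i}$. If $\delta$ is small, \eqref{depth} then shows that the $\xi$
coordinates of both $\rho_{j,i}$ and $\sigma_i$ lie in $(0,C4^{-i})$, so that $g\geq c2^i$ at the
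$i$th step. Using \eqref{expand} again,
$$
\delta\geq c\,d_j\prod_{1\leq i\leq i_j/2}c\,2^i,\qquad\text{whence}\qquad
i_j^2\leq C\log(1/d_j)\leq CT_j .
$$

Pass to a subsequence with $\rho_{j,i_j}\to w$. Then $|Fw|\geq\delta$, so $w\neq0$. The point $w$
and its backward orbit lie in the cone $\mathcal C^\pm$ belonging to this end, while the $\sigma_i$
lie in neither cone. So Lemma~\ref{exit} applies, and the two ends are now free in disjoint balls.

{\it The new ends converge slowly.} Put $D_l=\rho_{j,i_j-l}-F^{-l}w$ for $0\leq l\leq i_j$. We have
$$
\Psi_0^{-1}(\theta,\xi,p,q)=\big(\xi,\ \ 100\,\xi-\theta-2b\cdot p,\ \ 2p,\ \ q/2-\xi b\big),
$$
and $G^{-1}$ subtracts $g$ times the $\xi$ component of $D_l$ from its $\theta$ component, again with
$g\geq0$. Put $h=(100+g)|(D_l)_\xi|$. Then
$$
0.9\,h-1.2|D_l|\leq|(D_{l+1})_\xi|\leq1.1\,h+1.2|D_l|,
$$
and the other components of $D_{l+1}$ have size at most $0.1\,h+2.1|D_l|$. Let $\mathcal K$ be the cone
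$|D_\xi|=|D|$. If $h\geq10|D_l|$, as is always the case when $D_l\in\mathcal K$, these bounds give
$D_{l+1}\in\mathcal K$. If $h<10|D_l|$, they give $|D_{l+1}|\leq13|D_l|$. Now $D_{i_j}\to\sigma_0$,
which is not in $\mathcal K$. So for large $j$ the first alternative never occurs, and
$$
|\rho_{j,i_j}-w|\geq c\,13^{-i_j}\geq e^{-C\sqrt{T_j}} .
$$
This proves \eqref{slow}.

Finally, a trajectory might be exactly tangent to the ball. For each $j$ this is a closed nowhere dense
condition on the chord, since all the maps involved are local homeomorphisms. We remove it by a change
too small to affect the conclusions above.
\end{proof}

\section{Failure of the lower bound}\label{Failure}
We can now afford a hyperbolic ring. Rays leave it along its unstable manifold, which is a smooth
Lagrangian, and we place the final mirror across that manifold. Recall that a hypersurface perpendicular
to a ray at a given point determines a Lagrangian plane, namely the tangent plane to its family of normal
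rays. This plane determines its second fundamental form, and conversely.

\begin{lem}\label{filter}
Consider one end of a slow family, and let $\ell_j$ be any Lagrangian planes at the rays $\rho_j$. After
adding finitely many obstacles in $B$ and passing to a subsequence, we can continue the trajectories, and
the planes with them, to a new free end with the following property. There are points $x_j$ on the new end
rays, converging to the centre $x$ of the new ball and different from it, and numbers $\ep_j>0$, such that
whenever the $j$th ray, point and plane are changed by less than $\ep_j$ for each $j$, a single smooth
hypersurface through $x$ is perpendicular to all these rays at these points and determines these planes.
\end{lem}

\begin{proof}
We may assume that $\ell_j\to\ell$ and $(\rho_j-z)/d_j\to J$. Since $\log d_j\to-\infty$, Baire's theorem
gives $\Lambda\geq10$ such that the numbers $\log d_j/\log\Lambda$ are dense modulo one. By
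Lemma~\ref{optics} there is a ring with $F'(0)=\diag(\Lambda^{-1}I,\Lambda I)$. Its stable and unstable
manifolds are smooth and Lagrangian. Choose coordinates $(p,q)\in\RR^m\times\RR^m$ in which they are
$W^s=\{q=0\}$ and $W^u=\{p=0\}$. Then
$$
F(p,q)=\big(\Lambda^{-1}(I+E_1)p,\ \Lambda(I+E_2)q\big),
$$
where $E_1$, $E_2$ are smooth matrices vanishing at $0$. Take a small $\sigma_0\in W^s\setminus\{0\}$.
Choose the entrance map to take $J$ to a vector not tangent to $W^s$, and $\ell$ to a graph over the
$q$-plane with slope less than one.

Fix a small $\delta$, define $i_j$ by $\delta\leq d_j\Lambda^{i_j}<\Lambda\delta$, and write
$\rho_{j,i}=(p_i,q_i)$. By \eqref{slow}, $i_j=o(T_j)$. The vectors $q_0/d_j$ have a nonzero limit. By
induction on $i\leq i_j$,
\begin{equation}
|p_i|\leq2^{-i}|p_0|,\qquad C^{-1}d_j\Lambda^i\leq|q_i|\leq Cd_j\Lambda^i,
\label{saddle}\end{equation}
with $C$ independent of $\delta$, because these bounds make $\sum_i|E_2(\rho_{j,i})|$ small. This gives
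\eqref{shadow}, with a constant multiple of $\delta$. The slopes $\mu_i$ of the transported planes satisfy
$\mu_{i+1}\leq\mu_i/2+C|p_i|$, so $\mu_{i_j}\to0$.

For each $s\in(\delta,\Lambda\delta)$, our choice of $\Lambda$ gives a subsequence along which
$d_j\Lambda^{i_j}\to s$ and $\rho_{j,i_j}$ converges to some $w_s\in W^u$. We claim that the $w_s$ are
distinct. The vector $q_i/(d_j\Lambda^i)$ is obtained from $q_0/d_j$ by applying the matrices
$I+E_2(\rho_{j,a})$, $a<i$. By \eqref{saddle}, $E_2(\rho_{j,a})=O(2^{-a}+\Lambda^{a-i_j})$, and for fixed $a$
it tends to $E_2(\sigma_a)$. Taking $i=i_j-l$ and letting $j\to\infty$, we find
$$
\Lambda^lF^{-l}w_s=s\big(v+O(\Lambda^{-l})\big),
$$
where $v\neq0$ does not depend on $s$. So $w_s$ determines $s$, as claimed.

By \eqref{saddle} the $w_s$ are bounded away from $0$. Choose among them distinct rays $w^1,w^2,\dots$
converging to a ray $w\in W^u$ different from all of them. Choose a point $x$ of $w$ which is allowed by
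Lemma~\ref{exit} and is not a focal point of $W^u$. There is a smooth hypersurface $Y_0$ through $x$
perpendicular to the rays of $W^u$ near $w$. The rays $w^a$ meet it at distinct points $y_a\to x$. Take
disjoint discs in $Y_0\setminus\{x\}$ centred at the $y_a$. Any ray, point on it and Lagrangian plane close
enough to $w^a$, $y_a$ and $T_{w^a}W^u$ are realized by the graph of a function supported in the $a$th disc,
with $C^a$ norm at most $2^{-a}$. The sum of these functions is smooth. It remains to choose for each $a$ an
index $j$, increasing with $a$, for which $\rho_{j,i_j}$ and its plane are strictly within this tolerance. By
Lemma~\ref{exit}, this subsequence has a free end at $x$.
\end{proof}

The next Lemma does not use the convexity of $\pa N$.

\begin{lem}\label{final}
If $N_1$ contains a slow family, then \eqref{fails} holds on a domain obtained from $N_1$ by removing the
interiors of its obstacles and of finitely many more in $B^\pm$, and moving the boundary outwards by a
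$C^\infty$-small amount.
\end{lem}

\begin{proof}
Apply Lemma~\ref{filter} to the first end, with any planes, obtaining points $x_j^-\to x^-$. Then apply it to
the second end, taking for $\ell_j$ the tangent plane to the family of rays that issue from $x_j^-$ and follow
$\gamma_j$. We obtain points $x_j^+\to x^+$. Let $S$ consist of $x^\pm$ and the limit points of the vertices.
It is thin.

We make some adjustments to $\gamma_j$, all within the tolerances $\ep_j$ and so small that the limit points do
not change. The rays through a given point have codimension $m$, and $S$ is countable, so we can move $\gamma_j$
until no vertex is in $S$. Conjugate points are isolated, so we can slide $x_j^+$ along the last side until it
is not conjugate to $x_j^-$. Then the matrix $\sB$ in \eqref{transfer} is invertible, and we choose coordinates
in which $\sB=I$. The matrices $\sA$ and $\sD$ are now symmetric, and $\sC=\sD\sA-I$.

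Changing the second fundamental form at $x_j^-$ adds an arbitrary symmetric matrix to $\sA$ and leaves $\sD$
fixed. At $x_j^+$ the roles are reversed, and the plane of rays issuing from $x_j^-$ corresponds to $\sD=0$. By
a small change at $x_j^-$ we make $\sA$ invertible. After a change of coordinates preserving $\sB=I$, it is
diagonal with entries $\pm1$. By a small change at $x_j^+$ we make $\sD=\sA\diag(\cos^2\alpha_a)$, where the
$\alpha_a$ are slightly less than $\pi/2$ and $\pi,\alpha_1,\dots,\alpha_m$ are rationally independent. Then
\eqref{transfer} is a direct sum of blocks
$$
\begin{pmatrix}\pm1&1\\-\sin^2\alpha_a&\pm\cos^2\alpha_a\end{pmatrix},
\quad\text{which become}\quad
\begin{pmatrix}\pm\cos\alpha_a&\sin\alpha_a\\-\sin\alpha_a&\pm\cos\alpha_a\end{pmatrix}
$$
on rescaling the coordinates at the two ends. These are rotations through $\alpha_a$ or $\pi-\alpha_a$.

Lemma~\ref{filter} provides two smooth hypersurfaces, through $x^-$ and $x^+$, realizing these choices for all
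$j$. Complete them to small obstacles lying behind them in the free balls. For large $j$ the $\gamma_j$ are then
stable trajectories satisfying the hypotheses of Lemma~\ref{limit}.
\end{proof}

Under the hypotheses of the Theorem, a trapped geodesic gives a slow family, by Lemma~\ref{surfaces} if $n=2$ and
by Lemma~\ref{graze} if $n\geq3$. All its obstacles and balls lie in the collar chosen in Section~\ref{Long}. So
Theorem~\ref{main} follows from Lemma~\ref{final}.

\begin{proof}[Proof of Corollary~\ref{scar}]
Take a subsequence with $\|\psi_j\|_2^2=o(\lambda_j)$, extend $u_j$ by zero to $\overline u_j$, and put
$h=\lambda_j^{-1/2}$. The functions $\overline u_j$ and $h\nabla\overline u_j$ are bounded in the semiclassical
Sobolev space of order $1/4$, and $(h^2\Delta+1)\overline u_j\to0$ in that of order $-1$. So any semiclassical
measure $\mu$ of this sequence is a probability measure on the unit cosphere bundle over $M$, and it computes the
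limits of $h^2\langle\overline u_j,P\overline u_j\rangle$ for classical operators $P$ of order two. It is even, since
the $u_j$ are real.

It is shown in \cite[section 4]{HT}, without using the nontrapping hypothesis, that
$$
|\langle\overline u_j,[\Delta,A]\overline u_j\rangle|\leq C\lambda_j^{1/2}\|\psi_j\|_2
$$
for every self-adjoint classical first order operator $A$ satisfying the transmission condition. Any real odd
symbol occurs as the principal symbol $a$ of such an operator. Hence $\int Xa\,d\mu=0$ for odd $a$, where $X$
generates the geodesic flow of $N$. For even $a$ the same holds by symmetry. Thus $\mu$ is invariant under the
geodesic flow, and every geodesic in its support is trapped in $M$.
\end{proof}

\section{Further examples}\label{Further}
We end with three applications and a case which our method does not reach.

\

{\it Example 3 --- perturbations of Euclidean space.} Consider a smooth metric on $\RR^n$ which is Euclidean
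outside a compact set. Large balls are strictly convex. So \eqref{bounds} holds on all bounded smooth domains if
and only if the metric is nontrapping in the sense of scattering theory.

\

{\it Example 4 --- the pair of pants again.} Attach thin collars of hyperbolic funnels to the surface $M$ of
Example~2. The result has strictly convex boundary. Although \eqref{bounds} holds on $M$, it therefore fails on
some domain which contains $M$ and lies in an arbitrarily small neighbourhood of it. The two domains have exactly
the same trapped geodesics.

\

{\it Example 5 --- scars on an unstable geodesic.} Let $\gamma$ be a hyperbolic closed geodesic in any Riemannian
manifold, and let $N$ be a compact smooth neighbourhood in which no other geodesic is trapped. Choose nonzero points
$p$, $q$ on the local stable and unstable manifolds of its Poincar\'e map, and points $p_j$, $q_j$ of these manifolds
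at distance $1/j$ from them. By the Hartman--Grobman theorem there are geodesics of length at least $j$ running from
within $j^{-2}$ of $p_j$ to within $j^{-2}$ of $q_j$, which accumulate only on $\gamma$, the forward orbit of $p$ and
the backward orbit of $q$. Their ends are free, as in the proof of Lemma~\ref{exit}, so they form a slow family.
Lemma~\ref{final} and the proof of Corollary~\ref{scar} now show that $\gamma$ has arbitrarily small smooth
neighbourhoods on which a sequence of Dirichlet eigenfunctions concentrates entirely on $\gamma$. Thus the
concentration in Example~1 does not depend on symmetry.

\

{\it Example 6 --- a spherical band.} In a band around the equator of the round sphere, every chord has length at
most $\pi$. The boundary is not convex, and the argument of Section~\ref{Long} does not start. The lower bound is known
to fail here, by separation of variables \cite[Example 5]{HT}. We do not know whether Theorem~\ref{main} holds for
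every compact $N$ without a convexity assumption. Nor does our proof give a rate in \eqref{fails}; Example~1 suggests
asking whether $\|\psi_j\|_2^2=O(\lambda_j/\log\lambda_j)$ can always be achieved along a subsequence.

\end{document}
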